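\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\qed}{\hfill\rule{2mm}{3mm}\par\medskip}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\E}{{\sf E}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\diag}{{\rm diag}}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Forests and determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the generating polynomial of the unrooted spanning forests of a weighted graph is $\det(I+xB+x^2L)$, with $L$ the Laplacian and $B$ a real symmetric matrix. We deduce that the zeros of the forest polynomial lie in an annulus determined by the Laplacian spectrum, and that they can come very close to the positive axis only when the random forest has two large trees. For graphs of arbitrary degrees whose algebraic connectivity is at least $1+\eps$, we prove that the size of a uniform random forest is asymptotically normal if and only if the sum of the reciprocal degrees tends to infinity. We also prove an averaged form of the negative correlation conjecture for disjoint edges, valid in every graph. The conjecture itself remains open.
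\end{abstract}

\section{Introduction}\label{Intro}

Spanning trees are counted by a determinant, and much of what is known about their negative dependence goes back to this fact. Forests have had no comparable formula. Of the two conjectures about them that are central to Kahn and Neiman \cite{KN}, Mason's is now a theorem \cite{ALOV,BH}, while negative correlation is still open. Here we show that forests are also governed by a determinant, and draw some consequences. We should say at once that we have not been able to settle the negative correlation conjecture. All results are stated in this introduction.

\bigskip
Throughout, $G=(V,E)$ is a connected simple graph on $n\geq 2$ vertices with positive edge weights $w_e$; it is {\em unweighted} if all weights are $1$. Its weighted Laplacian $L$ has eigenvalues $0=\gl_1<\gl_2\leq\cdots\leq\gl_n$, and $\gl_2$ is the {\em algebraic connectivity}. A {\em forest} is an acyclic $F\subseteq E$. Its {\em trees} are the components of $(V,F)$, including isolated vertices, and $|T|$ is the number of vertices of the tree $T$. With $w(F)=\prod_{e\in F}w_e$, the {\em forest polynomial} is
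$$Z(\gb)=\sum_F \gb^{|F|}w(F).$$
For $\gb>0$, probabilities refer to the measure $\Pr(F)=\gb^{|F|}w(F)/Z(\gb)$. This is the weighted spanning forest measure of \cite{KN}, also called the arboreal gas. For unweighted $G$ and $\gb=1$ it is uniform.

\begin{conj}[\cite{Kahn,GW}]\label{CNC}
For distinct edges $e,f$, $\ \Pr(e,f\in F)\leq\Pr(e\in F)\Pr(f\in F)$.
\end{conj}
This is known up to a factor of $2$ \cite{BH}. It is also known for series-parallel graphs \cite{Wagner}, and for complete graphs in various ranges of $n$ and $\gb$ \cite{Stark,Gupta,CR}.

\mn
{\em A determinant.}

The matrix-forest theorem says that $\det(I+\gb L)$ counts {\em rooted} forests, so that $F$ is counted with the extra factor $\prod_T|T|$. Our first result says that a term linear in $\sqrt\gb$ removes this factor.

\begin{thm}\label{Tdet}
There is a real symmetric $n\times n$ matrix $B$ such that, as polynomials in $x$ and $h$,
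\begin{equation}\label{det}
\sum_F x^{2|F|}w(F)\prod_{T}(1+h|T|)=\det\big((1+h)I+xB+x^2L\big),
\end{equation}
the product being over the trees of $F$. In particular $Z(x^2)=\det(I+xB+x^2L)$.
\end{thm}
We have no explicit description of $B$, and do not expect one, since counting forests is \#P-hard. What is useful is that the quadratic term is exactly $L$, and that one matrix $B$ serves for all $x$ and $h$.

The proof starts from an expansion over matchings (Lemma \ref{Lexp}), which is the fermionic formula of Caracciolo {\em et al.} \cite{CJSSS} written out. Such an expansion is used in \cite[Section 5]{RC}, together with the mixed characteristic polynomials of \cite{MSS}, to control the dependence on the field $h$. The new point is that the dependence on $\gb$ can be brought into the same framework. It is carried by a conic in the plane of a hyperbolic polynomial in three variables, to which the theorem of Helton and Vinnikov \cite{HV} applies.

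\mn
{\em Zeros.}

Jenssen, Patel and Regts \cite{JPR} showed that for unweighted graphs of maximum degree $\Delta$, the zeros of $Z$ have modulus at least $1/(2\Delta)$. We get a spectral bound, and also one in the other direction.

\begin{thm}\label{Tann}
Every complex zero $\gb$ of $Z$ satisfies
$$\frac{\gl_1+\gl_2}{2}\ \leq\ \frac1{|\gb|}\ \leq\ \frac{\gl_{n-1}+\gl_n}{2}.$$
\end{thm}
For a single edge both inequalities are equalities. Since $\gl_n\leq 2\Delta$, the upper bound recovers the radius $1/(2\Delta)$. The lower bound says that the expansion of $Z$ about spanning trees converges for $|\gb|>2/\gl_2$, whatever the size of the graph.

Zeros near the positive axis are the ones responsible for phase transitions. For these we can say more. Let $T_1,T_2,\ldots$ be the trees of the random forest in decreasing order of size, and set
$$\Sigma=\E\sum_{i\geq2}|T_i|^2,\qquad
\rho^2=\max\Big\{(12\Sigma)^{-1/2},\ \tfrac12\big(\sqrt{\gb\gl_2}-1\big)_+^2\Big\},\quad\rho>0.$$

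\begin{thm}\label{Tzero}
If $\gb>0$ and $Z(z^2)=0$, then $|1-\sqrt\gb/z|\geq\rho$.
\end{thm}
Thus a zero at relative distance $O(n^{-1/2})$ from $\gb$ forces two trees of linear size to appear with probability bounded away from zero. Also, zeros cannot accumulate at the positive axis while $\gb\gl_2$ stays above $1+\eps$. For the complete graph, $\gb=1/\gl_2=1/n$ is exactly the critical point \cite{LP,BCHS}.

\mn
{\em Normal laws.}

Conjecture \ref{CNC} was raised in a paper \cite{Kahn} on the size of a random matching. There, following Godsil \cite{Godsil}, asymptotic normality is obtained from the Heilmann--Lieb theorem and characterized combinatorially. It is natural to ask for the analogue for forests. Their polynomial is not real-rooted, and Mason's inequalities are not enough: for the independent sets of the uniform matroid of rank $N$ on $2N$ elements, the limit is a half-normal law.

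Write $\xi=|F|$ and $\gs^2={\rm Var}\,\xi$. Let $\delta(\xi)$ be the Kolmogorov distance between $(\xi-\E\xi)/\gs$ and the standard normal law. Let
$$m=n-\frac1n\,\E\sum_T|T|^2$$
be the expected number of vertices outside the tree of a uniformly random vertex.

\begin{thm}\label{TBE}
There is an absolute constant $C$ such that, for all $G$ and $\gb>0$,
$$\delta(\xi)\leq C\,m\,(1+\rho^{-1})/\gs^3 .$$
\end{thm}
For unweighted graphs of bounded degree and fixed $\gb$ we have $\gs^2=\Omega(n)$ (see the remark following Lemma \ref{Lvar}). The bound is then $O(n^{-1/2}+(\Sigma/n^2)^{1/4})$, and it applies at a critical point as well as elsewhere.

Our main application needs no assumption on degrees. Write $d_v$ for the degree of $v$, and set
$$s=\sum_v 1/d_v.$$

\begin{thm}\label{Tnormal}
For all $\gb,\eps>0$ there are $c,C>0$ such that every unweighted $G$ with $\gb\gl_2\geq1+\eps$ satisfies
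$$cs\leq\gs^2\leq Cs\qquad\mbox{and}\qquad\delta(\xi)\leq C/\gs .$$
Consequently, for a sequence of such graphs, $\xi$ is asymptotically normal iff $\gs\to\infty$, and this holds iff $s\to\infty$.
\end{thm}
The rate $1/\gs$ is best possible for an integer-valued variable. With $\gb=1$ the theorem covers uniform forests in hypercubes, in Ramanujan graphs of degree at least $6$, and in any graph with $\gl_2\geq1+\eps$, however irregular. Since the law of $\xi$ is log-concave \cite{ALOV,BH}, a local limit theorem follows by \cite{Bender}. We do not know whether $\gs\to\infty$ implies asymptotic normality for all graphs.

\mn
{\em Disjoint edges.}

Write $a\sim b$ if $a$ and $b$ lie in the same tree. For distinct vertices $a,b,c,d$, let
$$\Delta(ab,cd)=\Pr(a\not\sim b)\Pr(c\not\sim d)-\Pr(F+ab+cd\mbox{ is acyclic}),$$
where $ab$ and $cd$ are added as new edges. If $ab,cd\in E$, then the covariance of their indicators is $-\gb^2w_{ab}w_{cd}\Delta(ab,cd)$. So for disjoint edges, Conjecture \ref{CNC} is the assertion $\Delta(ab,cd)\geq0$. We prove this on average over the three ways of pairing the four vertices.

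\begin{thm}\label{Tfour}
For all $G$, all $\gb>0$ and all distinct $a,b,c,d$,
$$\Delta(ab,cd)+\Delta(ac,bd)+\Delta(ad,bc)\geq0 .$$
\end{thm}
In particular, in any copy of $K_4$ in any graph, at least one of the three pairs of disjoint edges is negatively correlated.

\medskip
Theorem \ref{Tdet} is proved in Section \ref{Sdet}, Theorems \ref{Tann} and \ref{Tzero} in Section \ref{Szero}, Theorems \ref{TBE} and \ref{Tnormal} in Section \ref{Snormal}, and Theorem \ref{Tfour} in Section \ref{Sfour}.

\section{Determinants}\label{Sdet}

A real polynomial is {\em stable} if it has no zero at which all variables lie in the open upper half-plane. We need the following known results.

\mn
(A) (See \cite{LS} and \cite{BB}.) Each of the following operations takes a stable polynomial to a stable polynomial or to zero: giving a variable a real value; identifying variables; and applying one of $\partial_u$, $\partial_u+\partial_v$, or $1-c\,\partial_u\partial_v$ with $c\geq0$. If $A$ is real symmetric, then $\det(A+\diag(y))$ is stable in $y$.

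\mn
(B) (\cite{HV,LPR}.) Let $p(x,y,z)$ be real and homogeneous of degree $r$, with $p(0,1,0)=1$. If $p(x,\cdot,z)$ is real-rooted for all real $x,z$, then $p=\det(xA+yI+zB)$ for some real symmetric $r\times r$ matrices $A,B$.

\mn
(C) (Matrix Fej\'er--Riesz theorem; see e.g.\ \cite{HS}.) A Hermitian matrix polynomial of degree at most $2$ that is positive semidefinite on the real line can be written as $(R_0+xR_1)^*(R_0+xR_1)$, with $R_0,R_1$ square complex matrices.

\medskip
For a vector $h=(h_v)_{v\in V}$, write $h(T)=\sum_{v\in T}h_v$. Define
$$P(x,y,z)=\prod_{uv\in E}\big(1-z^2w_{uv}\partial_u\partial_v\big)\det\big(xL+\diag(y)\big),$$
where $y=(y_v)_{v\in V}$ and $\partial_v=\partial/\partial y_v$. The polynomial $P$ is homogeneous of degree $n$ and multiaffine in $y$, and the coefficient of $\prod y_v$ is $1$. By (A), it is stable in $y$ for all real $x,z$.

\begin{lemma}\label{Lexp}
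$\displaystyle P(x^2,{\bf 1}+h,x)=\sum_Fx^{2|F|}w(F)\prod_T\big(1+h(T)\big)$.
\end{lemma}
{\em Proof.} We may absorb $x^2$ into the weights, so take $x=1$, and write $y={\bf 1}+h$. Since the determinant is multiaffine in $y$, the left side is
$$\sum_N(-1)^{|N|}w(N)\det\big(L+\diag(y)\big)[V\sm V(N)].$$
Here $N$ runs over matchings, and the brackets denote a principal submatrix.

By the matrix-tree theorem, the principal minor on $V\sm U$ is
$$\sum_{F'} w(F')\prod_{T\cap U=\emptyset}y(T),$$
where the sum is over forests $F'$ having at most one vertex of $U$ in each tree. For $U=V(N)$, the set $F=F'\cup N$ is a forest with at most one edge of $N$ in each tree. Conversely, each such pair $(F,N)$ arises exactly once. So a tree $T$ of $F$ contributes either $y(T)$, or $-1$ for one of its $|T|-1$ edges. Its total contribution is $y(T)-(|T|-1)=1+h(T)$. \qed

\noindent
{\em Proof of Theorem \ref{Tdet}.} Setting all $y_v$ equal to a single variable $y$ gives a polynomial satisfying the hypotheses of (B). So it equals $\det(xA+yI+zB)$. Putting $z=0$ shows that $A$ has the same characteristic polynomial as $L$, and after an orthogonal conjugation we may take $A=L$. Now substitute $(x^2,1+h,x)$ for $(x,y,z)$ and use Lemma \ref{Lexp}. \qed

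We will also need a rooted version. For $o\in V$, let $L_o$ be $L$ with row and column $o$ deleted. The same argument applied to $\partial_oP$ gives a real symmetric $B_o$ with
\begin{equation}\label{deto}
\sum_F x^{2|F|}w(F)\prod_{T\not\ni o}(1+h|T|)=\det\big((1+h)I+xB_o+x^2L_o\big).
\end{equation}

Set
$$Q(x)=I+xB+x^2L,\qquad Q_o(x)=I+xB_o+x^2L_o .$$
Both have determinant $Z(x^2)$. For real $x$ and $h\geq0$, the left sides of (\ref{det}) and (\ref{deto}) are positive, so $Q(x)$ and $Q_o(x)$ are positive definite. Apply (C). Since $Q(0)=I$, the factor $R_0$ is unitary, and we obtain, for real $x$,
\begin{equation}\label{FR}
Q(x)=(I-xY)^*(I-xY),\qquad Y^*Y=L .
\end{equation}
In the same way $Q_o(x)=(I-xY_o)^*(I-xY_o)$, with $Y_o^*Y_o=L_o$.

\section{Zeros}\label{Szero}

The tree sizes always sum to $n$. So differentiating (\ref{det}) in $h$ at $h=0$ gives
\begin{equation}\label{ward}
\tr{\rm adj}\,Q(z)=nZ(z^2)\qquad\mbox{for all complex }z.
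\end{equation}
(This plays the role of the Ward identities of \cite{BCHS}.) The main point of this section is that, because of (\ref{ward}), a zero of $Z$ involves two real directions rather than one.

\begin{lemma}\label{Ltwo}
If $Z(z^2)=0$, then there are orthonormal real vectors $p,q$ such that, for all real $x$,
$$|1-x/z|^2=\tfrac12\big(p^{\sf T}Q(x)p+q^{\sf T}Q(x)q\big).$$
\end{lemma}
{\em Proof.} The matrix $Q(z)$ is complex symmetric and singular. We claim that its kernel contains a unit vector $k$ with $k^{\sf T}k=0$.

If the kernel has dimension at least $2$, this is clear, since a quadratic form on ${\bf C}^2$ has a nontrivial zero. Otherwise the kernel is spanned by a unit vector $k$, and ${\rm adj}\,Q(z)=\gamma\,kk^{\sf T}$ with $\gamma\neq0$. Then (\ref{ward}) gives $k^{\sf T}k=0$.

The condition $k^{\sf T}k=0$ says that $k=(p+iq)/\sqrt2$ with $p,q$ real and orthonormal. Hence
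$$k^*Q(x)k=\tfrac12\big(p^{\sf T}Q(x)p+q^{\sf T}Q(x)q\big)$$
is a real polynomial in $x$ of degree at most $2$. It has constant term $1$ and vanishes at $z$. Finally, $z$ is not real, since $Z$ is positive on $[0,\infty)$. So the polynomial is $(1-x/z)(1-x/\bar z)$. \qed

Recall that for a real symmetric matrix $A$ and orthonormal $p,q$, the sum $p^{\sf T}Ap+q^{\sf T}Aq$ lies between the sum of the two smallest and the sum of the two largest eigenvalues of $A$.

\mn
{\em Proof of Theorem \ref{Tann}.} Comparing coefficients of $x^2$ in Lemma \ref{Ltwo} gives
$$|z|^{-2}=\tfrac12\big(p^{\sf T}Lp+q^{\sf T}Lq\big),$$
and the theorem follows. \qed

Now fix $\gb>0$ and put $x=\sqrt\gb$. Let $b_1\geq\cdots\geq b_n>0$ be the eigenvalues of $Q(x)^{-1}$. Dividing (\ref{det}) by $Z(\gb)$ gives
\begin{equation}\label{LY}
\E\prod_T(1+h|T|)=\prod_j(1+hb_j).
\end{equation}
In particular $\sum b_j=n=\sum|T|$. When the first elementary symmetric function is held fixed, Newton's identities express the second and third power sums as affine functions of the second and third elementary symmetric functions. So (\ref{LY}) gives
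\begin{equation}\label{power}
\sum_jb_j^2=\E\sum_T|T|^2,\qquad\sum_jb_j^3=\E\sum_T|T|^3 .
\end{equation}

By (\ref{FR}), $b_j^{-1/2}$ is the $j$th smallest singular value of $I-xY$. The singular values of $xY$ are $\sqrt{\gb\gl_j}$, and adding $I$ moves each by at most $1$. Thus
\begin{equation}\label{weyl}
1/b_j\geq\big(\sqrt{\gb\gl_j}-1\big)_+^2 .
\end{equation}

\noindent
{\em Proof of Theorem \ref{Tzero}.} By Lemma \ref{Ltwo}, $|1-x/z|^2\geq1/(2b_2)$. In view of (\ref{weyl}), it only remains to show that $b_2^2\leq3\Sigma$.

Let $S=\sum b_j^2$, so that $\E|T_1|^2=S-\Sigma$ by (\ref{power}). Using (\ref{power}) again, and Jensen's inequality,
$$b_1S\geq\sum_jb_j^3\geq\E|T_1|^3\geq(S-\Sigma)^{3/2}.$$
So $b_1^2\geq(S-\Sigma)^3/S^2\geq S-3\Sigma$, and therefore $b_2^2\leq S-b_1^2\leq3\Sigma$. \qed

We also need to bound the zeros collectively. Let $\gb_1,\ldots,\gb_{n-1}$ be the zeros of $Z$. Then the zeros of $Z(z^2)$ are $\pm z_1,\ldots,\pm z_{n-1}$, where $z_j^2=\gb_j$. Put
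$$\Lambda=\sum_{j\geq2}1/\gl_j.$$

\begin{lemma}\label{Lsum}
{\rm (a)} $\sum_j\big(|1-x/z_j|^{-2}+|1+x/z_j|^{-2}\big)\leq2m$.

\mn
{\rm (b)} $\sum_j|\gb_j|\leq2\Lambda$.
\end{lemma}
{\em Proof.} Fix $o\in V$, and let $y_1,\ldots,y_{n-1}$ be the eigenvalues of the invertible matrix $Y_o$. Since
$$Z(z^2)=\det(I-zY_o)\det(I-zY_o^*),$$
its zeros are the numbers $1/y_j$ and $1/\bar y_j$.

Schur's inequality bounds the sum of the squared moduli of the eigenvalues of a matrix by its squared Frobenius norm. Applying it to $(I-xY_o)^{-1}$ and to $Y_o^{-1}$ gives
$$\sum_j|1-xy_j|^{-2}\leq\tr Q_o(x)^{-1},\qquad\sum_j|y_j|^{-2}\leq\tr L_o^{-1}.$$
The left sides are, respectively, half the sum in (a) and the sum in (b).

Differentiating (\ref{deto}) at $h=0$ shows that $\tr Q_o(x)^{-1}$ is the expected number of vertices outside the tree of $o$. Its average over $o$ is $m$. The trace of $L_o^{-1}$ is the sum of the effective resistances from $o$ to the other vertices, and its average over $o$ is $2\Lambda$. \qed

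\section{Normal laws}\label{Snormal}

Let $K=n-1-\xi$, which is one less than the number of trees. Then
\begin{equation}\label{pgf}
\E\,t^{K}=\frac{t^{n-1}Z(\gb/t)}{Z(\gb)}=\prod_j\big(1+v_j(t-1)\big),\qquad v_j=\frac1{1-\gb/\gb_j}.
\end{equation}
So $K$ is formally a sum of independent Bernoulli variables with the complex parameters $v_j$. In particular $\E K=\sum v_j$ and $\gs^2=\sum v_j(1-v_j)$.

\mn
{\em Proof of Theorem \ref{TBE}.} Let $A_j=|1-x/z_j|$ and $A_j'=|1+x/z_j|$. Then $|v_j|=1/(A_jA_j')$, and the larger of $A_j,A_j'$ is at least $1$. Lemma \ref{Lsum}(a) and Theorem \ref{Tzero} therefore give
\begin{equation}\label{vj}
\sum|v_j|\leq m,\qquad\sum|v_j|^2\leq2m,\qquad|v_j|\leq M:=1+\rho^{-1}.
\end{equation}
In particular $\gs^2\leq3m$.

For real $|t|\leq1/(2M)$ we have $|v_j(e^{it}-1)|\leq1/2$. So the third derivative of $\log(1+v_j(e^{it}-1))$ is $O(|v_j|+|v_j|^3)$. By (\ref{pgf}) and (\ref{vj}), there is an absolute $C_1\geq2$ such that, in this range,
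$$\big|\log\E e^{it(K-\E K)}+\gs^2t^2/2\big|\leq C_1mM|t|^3 .$$
Put $t_0=\gs^2/(4C_1mM)$, and note that $t_0\leq1/(2M)$. For $|t|\leq t_0$ the error above is at most $\gs^2t^2/4$, whence
$$\big|\E e^{it(K-\E K)}-e^{-\gs^2t^2/2}\big|\leq C_1mM|t|^3e^{-\gs^2t^2/4}.$$
Esseen's smoothing inequality now gives
$$\delta(\xi)=O\big(mM/\gs^3+1/(\gs t_0)\big)=O(mM/\gs^3).$$
\qed

For the rest of this section $G$ is unweighted. To prove Theorem \ref{Tnormal} we will show that $m$, $\E K$ and $\gs^2$ all have order $s$. This takes two lemmas. The first bounds the variance from below by the number of small trees.

\begin{lemma}\label{Lvar}
Fix $o\in V$ and an integer $\ell\geq1$. Call a set of vertices {\em small} if it misses $o$ and has at most $\ell$ elements, and let $N$ be the number of small trees of $F$. Then
$$\gs^2\geq\frac{\E N}{8\ell\max\{1,1/\gb\}}.$$
\end{lemma}
{\em Proof.} For a small set $A\neq\emptyset$, let $\partial A$ be the set of edges of $G$ leaving $A$. It is nonempty because $G$ is connected. The {\em sides} of an edge $e\in F$ are the two trees of $F-e$ that it joins. Define
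$$g(F)=N-\sum_{(e,A)}\frac1{\gb|\partial A|},$$
where the sum is over $e\in F$ and small sides $A$ of $e$.

Deleting $e$ turns $A$ into a small tree and divides the probability by $\gb$. So for any function $\phi$,
$$\E[g\phi]=\E\sum_{T\ {\rm small}}\frac1{|\partial T|}\sum_{e\in\partial T}\big(\phi(F)-\phi(F+e)\big).$$
Taking $\phi=1$ gives $\E g=0$, and taking $\phi=\xi$ gives $\E[g\xi]=-\E N$.

We claim that adding an edge $uv$ changes $g$ by at most $8\ell\max\{1,1/\gb\}$. Granting this, $\phi=g$ gives $\E g^2\leq8\ell\max\{1,1/\gb\}\,\E N$, and the lemma follows from Cauchy--Schwarz.

To prove the claim, note that $N$ changes by at most $2$, and that $uv$ itself contributes at most two new terms. For an old edge $e$ in the tree $T$ of $u$, only the side containing $u$ changes. That side grows, so it matters only if it had at most $\ell$ vertices.

There are at most $2\ell$ such edges. This is obvious if $|T|\leq2\ell$. Otherwise their other sides each contain more than half of $T$, so they are nested, and the sides containing $u$ have distinct sizes.

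The same count applies to $v$, and each term changes by at most $1/\gb$. The total change is thus at most $2+(4\ell+2)/\gb$. \qed

If the maximum degree is $\Delta$, then each vertex is isolated with probability at least $(1+\gb)^{-\Delta}$. The case $\ell=1$ then gives the bound $\gs^2=\Omega(n)$ used in the introduction.

\begin{lemma}\label{Ls}
{\rm (a)} $\Lambda\leq(2+4/\gl_2)s$.

\mn
{\rm (b)} $-\sum_j\gb_j\geq s/8$.
\end{lemma}
{\em Proof.} (a) Let $D$ be the diagonal matrix of degrees, and write $L=D^{1/2}(I-H)D^{1/2}$. Then
$$\tr H^2=\sum_u\sum_{v:\,uv\in E}\frac1{d_ud_v}\leq\sum_u\sum_{v:\,uv\in E}\frac1{d_u^2}=s.$$
So the number $r$ of eigenvalues of $H$ exceeding $1/2$ is at most $4s$. On a subspace of codimension $r$, the quadratic form of $L$ dominates that of $D/2$.

List the degrees as $d_1\leq\cdots\leq d_n$. The minimax principle gives $\gl_{r+j}\geq d_j/2$ for $1\leq j\leq n-r$. Hence $\Lambda\leq r/\gl_2+2s$.

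(b) Let $f_i$ be the number of forests with $i$ trees, so that $-\sum\gb_j=f_2/f_1$. Let $R$ denote effective resistance. A formula of Richman, Shokrieh and Wu \cite{RSW} (see also \cite{KKW}) says that, for any $o\in V$,
$$\frac{f_2}{f_1}=\frac14\sum_{uv\in E}R(u,v)^2+\frac34\sum_{uv\in E}\big(R(o,u)-R(o,v)\big)^2 .$$
Since $R(u,v)\geq\max\{1/d_u,1/d_v\}$, the first sum is at least $s/2$. \qed

\noindent
{\em Proof of Theorem \ref{Tnormal}.} All constants here may depend on $\gb$ and $\eps$. Since $\gl_2\geq1/\gb$, Lemma \ref{Ls}(a) gives $\Lambda=O(s)$.

First we bound $m$. By (\ref{weyl}), $b_j=O(1/\gl_j)$ for $j\geq2$. So by (\ref{power}),
$$m\leq n-b_1^2/n\leq2(n-b_1)=2\sum_{j\geq2}b_j=O(\Lambda)=O(s).$$
In particular $\gs^2\leq3m=O(s)$.

Next we bound $\E K$ from below. Theorem \ref{Tann} gives $|\gb_j|\leq2\gb$. At a parameter value $\gb'\geq4\gb$, we therefore have
$$\E_{\gb'}K=\sum_j\frac{-\gb_j}{\gb'-\gb_j}\geq\frac1{\gb'}\Big(-\sum_j\gb_j-\frac{4\gb}{\gb'}\sum_j|\gb_j|\Big).$$
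By Lemma \ref{Ls}(b), the first term in the parentheses is at least $s/8$. By Lemma \ref{Lsum}(b), $\sum|\gb_j|=O(s)$. So if $\gb'$ is a large enough constant, then $\E_{\gb'}K\geq s/(16\gb')$. Since $\E K$ is a decreasing function of the parameter, $\E K=\Omega(s)$ at $\gb$ as well.

Now choose $o$ so that the expected number of vertices outside its tree is at most $m$. The expected number of trees that miss $o$ and have more than $\ell$ vertices is then at most $m/\ell$. So, in the notation of Lemma \ref{Lvar},
$$\E N\geq\E K-m/\ell,$$
which is $\Omega(s)$ for a large enough constant $\ell$. That lemma gives $\gs^2=\Omega(s)$.

Finally, $\rho=\Omega(1)$ by hypothesis, so Theorem \ref{TBE} gives $\delta(\xi)=O(s/\gs^3)=O(1/\gs)$. For the converse part of the last statement, an integer-valued variable of bounded variance has an atom whose probability is bounded below. It therefore cannot be asymptotically normal. \qed

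\section{Proof of Theorem \ref{Tfour}}\label{Sfour}

Let $U=\{a,b,c,d\}$. For $S\subseteq U$, let $p_S$ be the probability that the vertices of $S$ lie in distinct trees. Note that $p_U>0$, and that $p_S=1$ when $|S|\leq1$. Set $h_v=0$ for $v\notin U$. By Lemma \ref{Lexp} and (A), the polynomial
$$f(h)=\E\prod_T\big(1+h(T)\big)=\sum_{S\subseteq U}p_S\prod_{v\in S}h_v$$
is stable. Since $f$ is real, $f(h)f(-h')$ is stable in the eight variables $h,h'$. By (A) again, so is
$$\Gamma(h,h')=\prod_{v\in U}\Big(\frac{\partial}{\partial h_v}+\frac{\partial}{\partial h_v'}\Big)f(h)f(-h')
=\sum_{S\subseteq U}(-1)^{|S|}(\partial_Sf)(h)\,(\partial_{U\sm S}f)(-h').$$
Hence $\gamma(t)=\Gamma(t{\bf 1},0)$ is real-rooted. It is a quartic with leading coefficient $p_U^2>0$.

Because $f$ is multiaffine, each operator $\partial/\partial h_v-\partial/\partial h'_v$ annihilates $\Gamma$. So $\Gamma$ depends only on $h+h'$. Exchanging $S$ and $U\sm S$ in the sum then gives
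$$\gamma(t)=\Gamma(0,t{\bf 1})=\gamma(-t).$$
An even, real-rooted quartic with positive leading coefficient is nonnegative at $0$. Thus
\begin{equation}\label{apolar}
0\leq\tfrac12\gamma(0)=p_{ab}p_{cd}+p_{ac}p_{bd}+p_{ad}p_{bc}-\Big(\sum_{|S|=3}p_S-p_U\Big).
\end{equation}

It remains to interpret the term in parentheses. For a given $F$, consider the number of triples in $U$ that lie in distinct trees, less $1$ if all of $U$ does. This number is
\begin{itemize}
\item $3$ if $U$ meets four trees,
\item $2$ if $U$ meets three trees, and
\item $0$ otherwise.
\end{itemize}
In each case it equals the number of the three pairings of $U$ whose two edges can be added to $F$ without creating a cycle. So the right side of (\ref{apolar}) is $\Delta(ab,cd)+\Delta(ac,bd)+\Delta(ad,bc)$. \qed

\begin{thebibliography}{99}
\small

\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant, Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids, {\em Proc. Amer. Math. Soc.} {\bf 152} (2024).

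\bibitem{BCHS} R. Bauerschmidt, N. Crawford, T. Helmuth and A. Swan, Random spanning forests and hyperbolic symmetry, {\em Comm. Math. Phys.} {\bf 381} (2021), 1223--1261.

\bibitem{Bender} E. A. Bender, Central and local limit theorems applied to asymptotic enumeration, {\em J. Combin. Theory Ser. A} {\bf 15} (1973), 91--111.

\bibitem{BB} J. Borcea and P. Br\"and\'en, Multivariate P\'olya--Schur classification problems in the Weyl algebra, {\em Proc. London Math. Soc.} {\bf 101} (2010), 73--104.

\bibitem{BH} P. Br\"and\'en and J. Huh, Lorentzian polynomials, {\em Ann. of Math.} {\bf 192} (2020), 821--891.

\bibitem{CJSSS} S. Caracciolo, J. L. Jacobsen, H. Saleur, A. D. Sokal and A. Sportiello, Fermionic field theory for trees and forests, {\em Phys. Rev. Lett.} {\bf 93} (2004), 080601.

\bibitem{CR} R. A. \c{C}i\c{c}eksiz and M. Ravichandran, Negative correlations for forests and the $q<1$ random cluster model, arXiv:2610.00549.

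\bibitem{Godsil} C. D. Godsil, Matching behaviour is asymptotically normal, {\em Combinatorica} {\bf 1} (1981), 369--376.

\bibitem{GW} G. R. Grimmett and S. N. Winkler, Negative association in uniform forests and connected graphs, {\em Random Structures Algorithms} {\bf 24} (2004), 444--460.

\bibitem{Gupta} A. Gupta, Edges of the uniform random forest of $K_n$ are pairwise negatively correlated for every $n$, arXiv:2609.26134.

\bibitem{HS} C. Hanselka and R. Sinn, Positive semidefinite univariate matrix polynomials, arXiv:1707.08261.

\bibitem{HV} J. W. Helton and V. Vinnikov, Linear matrix inequality representation of sets, {\em Comm. Pure Appl. Math.} {\bf 60} (2007), 654--674.

\bibitem{JPR} M. Jenssen, V. Patel and G. Regts, Improved bounds for the zeros of the chromatic polynomial via Whitney's Broken Circuit Theorem, arXiv:2309.10928.

\bibitem{Kahn} J. Kahn, A normal law for matchings, {\em Combinatorica} {\bf 20} (2000), 339--391.

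\bibitem{KN} J. Kahn and M. Neiman, Negative correlation and log-concavity, arXiv:0712.3507.

\bibitem{KKW} A. Kassel, R. Kenyon and W. Wu, Random two-component spanning forests, {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 51} (2015), 1457--1464.

\bibitem{LPR} A. S. Lewis, P. A. Parrilo and M. V. Ramana, The Lax conjecture is true, {\em Proc. Amer. Math. Soc.} {\bf 133} (2005), 2495--2499.

\bibitem{LS} E. H. Lieb and A. D. Sokal, A general Lee--Yang theorem for one-component and multicomponent ferromagnets, {\em Comm. Math. Phys.} {\bf 80} (1981), 153--179.

\bibitem{LP} T. {\L}uczak and B. Pittel, Components of random forests, {\em Combin. Probab. Comput.} {\bf 1} (1992), 35--52.

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem, {\em Ann. of Math.} {\bf 182} (2015), 327--350.

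\bibitem{RC} Random cluster model on locally tree-like graphs for all non-negative $q,w$, preprint, arXiv:2612.19358.

\bibitem{RSW} H. Richman, F. Shokrieh and C. Wu, Counting two-forests and random cut size via potential theory, preprint, 2023.

\bibitem{Stark} D. Stark, The edge correlation of random forests, {\em Ann. Comb.} {\bf 15} (2011), 529--539.

\bibitem{Wagner} D. G. Wagner, Negatively correlated random variables and Mason's conjecture for independent sets in matroids, {\em Ann. Comb.} {\bf 12} (2008), 211--239.

\end{thebibliography}

\end{document}
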